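\documentclass{amsart}

\usepackage{fullpage}
\usepackage{amsmath,amssymb}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\rmod}{mod}
\newcommand{\C}{\mathcal{C}}

\newtheorem{therm}{Theorem}[section]
\newtheorem{propos}[therm]{Proposition}
\newtheorem{lemma}[therm]{Lemma}
\newtheorem{coro}[therm]{Corollary}
\newtheorem{question}[therm]{Question}

\begin{document}

\title{Gradable pure-injective modules and local support-finiteness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Lambda$ be an artin algebra graded by a torsion-free group. Results of Dowbor, Lenzing and Skowro\'nski and of Dugas show that a bound on the supports of the f.g.\ indecomposable graded modules forces every f.g.\ module to be gradable. We find the exact meaning of such a bound for ungraded modules: it exists if and only if every pure-injective left or right $\Lambda$-module is gradable. The forward implication holds for right modules over any graded right artinian ring. It fails for arbitrary modules, already over a gentle algebra of dimension ten. We also answer two questions of Dugas, by showing that preprojective modules, and modules having a right approximation by f.g.\ gradable modules, are gradable.
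\end{abstract}

\maketitle

\section{Introduction}

Let $\Gamma$ be a torsion-free group, and let $R=\bigoplus_{g\in\Gamma}R_g$ be a graded right artinian ring with only finitely many nonzero components. The \emph{support} of a graded module $M$ is $\supp M=\{g\mid M_g\neq 0\}$. A module is \emph{gradable} if it is obtained from a graded module by forgetting the grading. We compare the following properties, numbered so as to continue the list in \cite{D}.

\begin{itemize}
\item[(F3)] The numbers $|\supp M|$ are bounded as $M$ ranges over the f.g.\ indecomposable graded right $R$-modules.
\item[(F4)] Every f.g.\ right $R$-module is gradable.
\item[(F5)] Every pure-injective right $R$-module is gradable.
\item[(F6)] Every right $R$-module is gradable.
\end{itemize}

For $\Gamma=\mathbb{Z}$, property (F3) is equivalent to the bound on graded lengths introduced by Gordon and Green \cite{GG}. For a grading that comes from a Galois covering of a finite-dimensional algebra, it says that the covering is \emph{locally support-finite}, while (F4) says that the push-down functor is dense. The implication (F3)~$\Rightarrow$~(F4) is the density theorem of Dowbor, Lenzing and Skowro\'nski \cite{DLS} in the setting of coverings. It is the main theorem of Dugas \cite{D} for $\mathbb{Z}$-graded right artinian rings. Local support-finiteness is also the hypothesis under which Pastuszak \cite{Pa} compares the Krull--Gabriel dimensions of an algebra and its covering.

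Our main result extends the density theorem to pure-injective modules, and shows that in this form it has a converse.

\begin{therm}\label{thm:main}
Let $\Lambda$ be an artin algebra graded by a torsion-free group. The following are equivalent.
\begin{enumerate}
\item $\Lambda$ satisfies {\rm(F3)}.
\item Every pure-injective right $\Lambda$-module and every pure-injective left $\Lambda$-module is gradable.
\item On both sides, every product of countably many f.g.\ gradable modules is gradable.
\end{enumerate}
Moreover, {\rm(F3)} implies {\rm(F5)} for every graded right artinian ring $R$ as above.
\end{therm}

In particular, under (F3) every point of the Ziegler spectrum, and so every generic module, comes from a graded module of finite support that is unique up to shift (Corollary~\ref{cor:Zg}). The theorem cannot be extended to all modules.

\begin{therm}\label{thm:example}
Over every field there is a $\mathbb{Z}$-graded gentle algebra of dimension ten whose f.g.\ indecomposable graded modules occupy at most two degrees, but which has an ungradable module of countable dimension. Thus {\rm(F3)} does not imply {\rm(F6)}.
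\end{therm}

Gordon and Green proved that gradability is constant on each Auslander--Reiten component of a $\mathbb{Z}$-graded artin algebra \cite{GG}. Dugas asked whether two consequences of this theorem persist over right artinian rings, where almost split sequences need not exist \cite[Questions 7.2 and 7.5]{D}. They do, and so does the theorem itself.

\begin{therm}\label{thm:questions}
Let $R$ be a graded right artinian ring as above, and consider f.g.\ right $R$-modules.
\begin{enumerate}
\item Every map, in either direction, between a gradable module and an indecomposable ungradable module lies in the infinite radical of $\rmod R$. Hence, if two indecomposables are joined by an irreducible map and one is gradable, so is the other.
\item Every preprojective module is gradable.
\item A module has a right approximation by the f.g.\ gradable modules if and only if it is gradable.
\end{enumerate}
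\end{therm}

The remaining question in the last section of \cite{D} is whether (F4) implies (F3). We do not settle that question. Theorem~\ref{thm:main} gives the converse for pure-injective modules, but the ungradable modules it produces are not finitely generated.

Section 2 collects the facts we need about graded modules and their pull-ups. In Section 3 we prove Theorem~\ref{thm:questions}. In Section 4 we show that all injective modules over a ring of finite support are gradable, and we apply this to a functor ring to obtain (F3)~$\Rightarrow$~(F5). The converse is proved in Section 5, by ordering the homogeneous elements of a sequence of indecomposables and applying Ramsey's theorem. Section 6 contains the example, and Section 7 lists some open questions.

\section{Background on graded modules}

We write $\Gamma$ multiplicatively. Torsion-freeness is used through the following fact: if $F\subseteq\Gamma$ is finite and nonempty and $gF=F$, then $g=1$. Fix a finite set $\Delta=\Delta^{-1}\subseteq\Gamma$ containing $1$ and $\supp R$. For $\Gamma=\mathbb{Z}$, the finiteness of $\supp R$ follows from the chain condition \cite{CF}. Each $R_g$ has finite length as a right $R_1$-module, since an $R_1$-submodule $U\subseteq R_g$ is recovered from the right ideal $UR$ as $(UR)_g$. Consequently every f.g.\ $R$-module has finite length over $R_1$.

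Let $\Gr R$ and $\gr R$ be the categories of all, respectively f.g., graded right modules with degree-preserving maps, and let $q$ be the functor that forgets the grading. An $R$-linear map $f:M\to M'$ between graded right modules is \emph{homogeneous of degree $g$} if $f(M_a)\subseteq M'_{ga}$ for all $a$. Such a map is a morphism in $\Gr R$ from $M$ to a shift of $M'$. For left modules the condition reads $f(M_a)\subseteq M'_{ag}$. If $M$ is f.g., or if both modules have finite support, then every map $qM\to qM'$ is a finite sum of homogeneous maps.

The \emph{pull-up} of a module $N$ is the graded module $pN=\bigoplus_{a\in\Gamma}Ne_a$, with $(ne_a)r=(nr)e_{ag}$ for $r\in R_g$. The functor $p$ is exact. As in \cite[Lemma 2.1]{D}, there are natural isomorphisms
\begin{align}
\Hom_R(qX,N)&\cong\Hom_{\Gr R}(X,pN), & u&\mapsto\big(x\mapsto u(x)e_a \text{ for } x\in X_a\big),\label{eq:adj1}\\
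\Hom_R(N,qX)&\cong\Hom_{\Gr R}(pN,X), & h&\mapsto\big(ne_a\mapsto h(n)_a\big),\label{eq:adj2}
\end{align}
where in \eqref{eq:adj2} we assume that $X$ has finite support. The inverse of \eqref{eq:adj2} sends $v$ to the map $n\mapsto\sum_a v(ne_a)$. These formulas require no chain conditions, and they are equally valid for unitary modules over a graded ring with enough idempotents of degree $1$.

The next lemma is well known in the settings of \cite{Ga,GG,CF}. We include the argument for our setting.

\begin{lemma}\label{lem:local}
\begin{enumerate}
\item Let $X\in\gr R$ be indecomposable. Then $\End_R(qX)$ is local, and its radical is nilpotent and contains all homogeneous maps of degree $g\neq 1$. Hence direct summands of f.g.\ gradable modules are gradable.
\item If $X\in\gr R$ is indecomposable, $|\supp X|\leq s$ and $a\in\supp X$, then $\supp X\subseteq a\Delta^{s-1}$.
\item Let $X$ and $Y$ be graded modules of finite support. If $qX\cong qY$ and this module has a local endomorphism ring, then $Y$ is isomorphic to a shift of $X$.
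\end{enumerate}
\end{lemma}

\begin{proof}
(1) A homogeneous endomorphism of degree $g\neq1$ is not bijective, because $g\supp X\neq\supp X$. Since $X$ has finite length, the non-bijective homogeneous endomorphisms span an ideal $I$ of $\End_R(qX)$. This ideal is nilpotent, by the Harada--Sai lemma applied to the shifts of $X$ in $\gr R$. The quotient by $I$ is the residue division ring of $\End_{\gr R}(X)$. The last assertion follows from the Krull--Schmidt theorem.

(2) Join $b,c\in\supp X$ by an edge when $b^{-1}c\in\Delta$. Each connected component of this graph is the support of a direct summand of $X$, so the graph is connected.

(3) Write an isomorphism $u:qX\to qY$ as a finite sum of homogeneous maps $u_g$. Since $1=\sum_g u^{-1}u_g$ in a local ring, some $u_g$ is bijective.
\end{proof}

The following is the analogue of \cite[Proposition 2.6]{D}.

\begin{lemma}\label{lem:summand}
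If an indecomposable $X\in\gr R$ is a direct summand of $pN$, then $qX$ is a direct summand of $N$.
\end{lemma}

\begin{proof}
Let $i:X\to pN$ and $v:pN\to X$ satisfy $vi=1$, and let $u:qX\to N$ and $h:N\to qX$ correspond to them under \eqref{eq:adj1} and \eqref{eq:adj2}. For $x\in X_a$ we have $(hu(x))_a=v(u(x)e_a)=x$. Thus the component of $hu$ of degree $1$ is the identity, and $hu$ is invertible by Lemma~\ref{lem:local}(1).
\end{proof}

\section{Two questions of Dugas}

All modules in this section, apart from pull-ups, are finitely generated. As in \cite{DLS,D}, we look for direct summands of $pN$. The results follow from one factorization property.

\begin{propos}\label{prop:factor}
Let $N$ be an indecomposable ungradable module, let $X\in\gr R$, and let $s\geq1$. Every map $qX\to N$ and every map $N\to qX$ factors through a finite direct sum of modules $qZ$, with $Z\in\gr R$ indecomposable and $|\supp Z|>s$.
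\end{propos}

\begin{proof}
By Lemma~\ref{lem:summand}, $pN$ has no indecomposable summand belonging to $\gr R$. Put $A=\supp X$ and $B=A\Delta^{s+1}$. Let $W$ be the submodule of $pN$ generated by the components with degrees in $B$. Let $V$ be the quotient of $pN$ by the submodule generated by the components with degrees outside $B$. Both are f.g., and the maps $W\to pN\to V$ are bijective in all degrees belonging to $A\Delta^s$.

Suppose that $Z$ is an indecomposable summand of $W$ or $V$ whose support meets $A$. We claim that $|\supp Z|>s$. Otherwise $(\supp Z)\Delta\subseteq A\Delta^s$ by Lemma~\ref{lem:local}(2). Transport the inclusion of $Z$ and the projection onto $Z$ to $pN$ in the degrees of $\supp Z$, and extend them by zero in all other degrees. Every nontrivial instance of $R$-linearity for these maps involves only degrees in $(\supp Z)\Delta$, where $W$, $pN$ and $V$ agree. So $Z$ is a summand of $pN$, a contradiction.

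Decompose $W$ and $V$ into indecomposables, and let $W'$ and $V'$ be the sums of the summands whose supports meet $A$. Every morphism $X\to pN$ has its image in $W$, and hence in $W'$. Every morphism $pN\to X$ factors through $V$, and hence through $V'$. Now apply the natural isomorphisms \eqref{eq:adj1} and \eqref{eq:adj2}.
\end{proof}

Applied to an epimorphism $R^n\to N$, the proposition recovers the density theorem in the generality that we shall need.

\begin{coro}\label{cor:density}
{\rm(F3)} implies {\rm(F4)}.
\end{coro}

Recall from \cite[Definition 7.1]{D} that an indecomposable $N$ is \emph{preprojective} if there is a f.g.\ module $C$ with $N\notin\add C$ such that the domain of each non-split epimorphism onto $N$ in $\rmod R$ has a nonzero summand in $\add C$. A map $f:X\to N$ with $X$ gradable is a \emph{right approximation} if every map from a gradable module to $N$ factors through $f$.

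\begin{proof}[Proof of Theorem~\ref{thm:questions}]
Let $N$ be indecomposable and ungradable. The modules $qZ$ in Proposition~\ref{prop:factor} are indecomposable of length greater than $s$. Also, $N$ is not a direct summand of any gradable module, by Lemma~\ref{lem:local}(1).

(1) Let $f:X\to N$ with $X$ gradable. Then $f$ is a radical map. Taking $s$ to be at least the length of $X$, we can write $f=\beta\alpha$, where $\alpha:X\to Y$ is radical and $Y$ is gradable. As $\beta$ is again a map from a gradable module to $N$, induction gives $f\in\rad^n$ for all $n$. The argument for maps $N\to X$ is the same. An irreducible map between indecomposables does not lie in $\rad^2$.

(2) Given $C$, take $s$ to be at least its length and factor an epimorphism $R^n\to N$ as in the proposition. This gives an epimorphism $Y\to N$ with $Y$ gradable and without nonzero summands in $\add C$. It does not split, so $N$ is not preprojective.

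(3) A direct summand of a module with a right approximation also has one. It therefore suffices to show that $N$ has none. Suppose that $f:X\to N$ is a right approximation. We may assume that $f$ is right minimal, since summands of $X$ are gradable. We have $X\neq0$ because $R$ is gradable. Write $f=\beta\alpha$ through a gradable module $Y$ all of whose indecomposable summands are longer than $X$. Then $\beta=f\gamma$ for some $\gamma:Y\to X$, so $\gamma\alpha$ is an automorphism by minimality. Thus $X$ is a summand of $Y$, which is impossible.
\end{proof}

\section{Pure-injective modules}

We begin with a result that needs no chain conditions. For unital rings, two related facts are known. Simple modules over a ring of finite support graded by a torsion-free group are gradable (see \cite{NV}), and graded-injective modules of finite support are injective \cite{DNRV}. We give a direct proof of what we use.

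\begin{therm}\label{thm:injective}
Let $T$ be a $\Gamma$-graded ring of finite support, with enough idempotents of degree $1$. Every injective unitary right $T$-module $E$ is isomorphic to $qH$ for a graded module $H$ of finite support.
\end{therm}

\begin{proof}
Put $F=\supp T$. For $y\in E$, let $\sigma(y)=\{g\mid yT_g\neq0\}\subseteq F$. If $y\neq0$, then $1\in\sigma(y)$.

We first show that each nonzero submodule $U\subseteq E$ contains a nonzero submodule that can be graded with support in $F$. Choose $0\neq y\in U$ with $|\sigma(y)|$ as small as possible. If $0\neq z\in yT_g$, then $\sigma(z)\subseteq g^{-1}\sigma(y)$, and minimality gives
\[
\sigma(z)=g^{-1}\sigma(y).
\]
We claim that the sum $yT=\sum_g yT_g$ is direct. If not, choose a relation $z_1+\dots+z_r=0$, with $0\neq z_i\in yT_{g_i}$ and the $g_i$ distinct, in which $r\geq2$ is minimal. For a homogeneous $t\in T$, the elements $z_it$ are either all zero or all nonzero, since otherwise they give a shorter relation. Hence $\sigma(z_1)=\sigma(z_2)$, that is, $g_1^{-1}\sigma(y)=g_2^{-1}\sigma(y)$. As $\Gamma$ is torsion-free, this forces $g_1=g_2$. The claim follows, and it provides the required grading of $yT$.

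By Zorn's lemma, $E$ has an essential submodule that is a direct sum of such submodules. We may therefore write it as $qX$, where $X$ is graded and $\supp X\subseteq F$. Let $H$ be the injective envelope of $X$ in the Grothendieck category $\Gr T$. Every nonzero homogeneous element of $H$ has a nonzero homogeneous multiple in $X$. Thus $\supp H\subseteq FF^{-1}$ is finite. Since $p$ is exact, \eqref{eq:adj2} now shows that $qH$ is injective.

Finally, $qX$ is essential in $qH$. Indeed, let $0\neq h\in H$ have a component $h_a\notin X$, and choose a homogeneous $t$ with $0\neq h_at\in X$. Then $ht\neq0$, and $ht$ has fewer components outside $X$ than $h$ has. Repeating this step produces a nonzero multiple of $h$ in $X$. So $E$ and $qH$ are both injective envelopes of $qX$.
\end{proof}

We shall apply this to functors, by means of a theorem of Gruson and Jensen \cite{GJ} (see also \cite[\S12.1]{Pr}). It states that a right $R$-module $N$ is pure-injective if and only if $N\otimes_R-$ is injective in the category of additive functors from finitely presented left $R$-modules to abelian groups.

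\begin{therm}\label{thm:F5}
If the graded right artinian ring $R$ satisfies {\rm(F3)}, then every pure-injective right $R$-module has a grading of finite support.
\end{therm}

\begin{proof}
Let $s$ be a bound as in (F3). By Corollary~\ref{cor:density} and Lemma~\ref{lem:local}(2), each f.g.\ indecomposable right module $M$ has a grading with support in $\Delta^{s-1}$. Choose a presentation $P_1\to P_0\to M\to0$ by f.g.\ graded free modules, with $P_0$ generated in degrees from $\Delta^{s-1}$ and $P_1$ generated in degrees from $\Delta^s$. The cokernel $L_M$ of
\[
\Hom_R(P_0,R)\longrightarrow\Hom_R(P_1,R)
\]
is a finitely presented graded left module, with support in $\Delta^{s+1}$.

Let $\C$ be the category whose objects are $_RR$ and the modules $L_M$, one for each isomorphism class of $M$, and whose morphisms are all $R$-linear maps. Every finitely presented left module is a transpose of a f.g.\ right module, and transposes are additive and unique up to projective summands. Hence every finitely presented left module is a direct summand of a finite direct sum of objects of $\C$. It follows that restriction to $\C$ is an equivalence between the categories of additive functors on finitely presented left modules and on $\C$.

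Form the ring
\[
T=\bigoplus_{L,L'\in\C}\Hom_R(L,L'),
\]
with composition written from left to right. The degrees of homogeneous maps make $T$ a $\Gamma$-graded ring, with support in $\Delta^{2s+2}$. The identity maps $1_L$ are idempotents of degree $1$, and additive functors on $\C$ are the same as unitary right $T$-modules.

If $N$ is pure-injective, then $E=\bigoplus_{L\in\C}N\otimes_RL$ is an injective $T$-module. By Theorem~\ref{thm:injective}, it has a grading of finite support. Then $E1_R=N\otimes_RR=N$ is a graded module over $1_RT1_R$, which is $R$ with its given grading.
\end{proof}

Indecomposable pure-injective modules have local endomorphism rings. Lemma~\ref{lem:local}(3) therefore gives the following.

\begin{coro}\label{cor:Zg}
If $R$ satisfies {\rm(F3)}, then each indecomposable pure-injective right $R$-module is isomorphic to $qX$ for a graded module $X$ of finite support, and $X$ is unique up to isomorphism and shift.
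\end{coro}

\section{A converse to the density theorem}

Let $\Lambda$ now be a graded artin algebra. By this we mean that $\Lambda$ is module-finite over a commutative artinian ring $K$, and that each $\Lambda_g$ is a $K$-submodule. Let $D$ be the usual duality over $K$. For $M\in\gr\Lambda$, the left module $DM$ is graded by $(DM)_{a^{-1}}=D(M_a)$. Thus (F3) is left-right symmetric.

For any right module $N$ we have $D(N\otimes_\Lambda DM)\cong\Hom_\Lambda(N,M)$. Consequently, for $x\in N$ and $\lambda\in DM$,
\begin{equation}\label{eq:tensor}
x\otimes\lambda=0\quad\Longleftrightarrow\quad\lambda(f(x))=0\ \text{ for all } f\in\Hom_\Lambda(N,M).
\end{equation}
The condition $x\otimes\lambda=0$ is a pp-formula in $x$. To see this, extend $\lambda$ to a finite generating set of $DM$ and take a presentation on these generators. The condition then says that $(x,0,\dots,0)$ lies in the image of the presentation matrix acting on tuples from $N$.

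Recall that pure-injective modules are algebraically compact: a system of pp-conditions with parameters has a solution whenever each finite subsystem does \cite[\S\S4.2--4.3]{Pr}. This restricts their gradings, by an argument in the spirit of Chase \cite{Ch}.

\begin{lemma}\label{lem:compact}
For $n\geq1$, let $M_n\in\gr\Lambda$, and let $y_n\in M_n$ and $\lambda_n\in DM_n$ be homogeneous. Assume that
\[
y_n\otimes\lambda_n\neq0,\qquad y_m\otimes\lambda_n=0\quad\text{for } m>n.
\]
Let $P$ be a graded module with $qP$ pure-injective. Let $u_n:M_n\to P$ be homogeneous maps, of arbitrary degrees, that are split monomorphisms of ungraded modules. Then the degrees of the elements $u_n(y_n)$ form a finite set.
\end{lemma}

\begin{proof}
Put $z_n=u_n(y_n)$ and $\chi_n=\{x\in P\mid x\otimes\lambda_n=0\}$. The subgroup $\chi_n$ is pp-definable. It is also graded, because $P\otimes_\Lambda DM_n$ is graded and $\lambda_n$ is homogeneous. We have $z_m\in\chi_n$ for $m>n$, and $z_n\notin\chi_n$ since $u_n$ splits.

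If the conclusion fails, pass to a subsequence along which the degrees $a_n$ of the $z_n$ are distinct. Consider the system
\[
x-(z_1+\dots+z_n)\in\chi_n\qquad(n\geq1).
\]
Its first $r$ conditions are satisfied by $z_1+\dots+z_r$, so it has a solution $x\in P$. Taking components of degree $a_n$ in the $n$th condition gives $x_{a_n}-z_n\in\chi_n$. Hence $x_{a_n}\neq0$ for every $n$. This is impossible, as $x$ has only finitely many nonzero components.
\end{proof}

An arbitrary sequence of homogeneous elements need not satisfy the vanishing condition of this lemma. The next result shows that, for suitable functionals, it does so for each pair in one of the two possible orders.

\begin{lemma}\label{lem:order}
Let $M_1,M_2,\dots$ be indecomposables in $\gr\Lambda$ of distinct lengths, and let $0\neq y_n\in(M_n)_{a_n}$. There are $\lambda_n\in(DM_n)_{a_n^{-1}}$ with $\lambda_n(y_n)\neq0$ such that, whenever $m\neq n$,
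\[
y_m\otimes\lambda_n=0\quad\text{or}\quad y_n\otimes\lambda_m=0.
\]
\end{lemma}

\begin{proof}
Call a sequence $\Phi=(\Phi_n)$ of graded $K$-submodules $\Phi_n\subseteq M_n$ \emph{stable} if $f(\Phi_m)\subseteq\Phi_n$ for all $m,n$ and all $\Lambda$-linear maps $f:M_m\to M_n$. Sums and intersections of stable sequences are stable. Since each $f$ is a sum of homogeneous maps, the sequence $\langle y_n\rangle=(\Hom_\Lambda(M_n,M_m)y_n)_m$ is stable.

Choose a maximal chain of stable sequences under termwise inclusion. Let $\Phi^{n,-}$ be the union of the members of the chain that do not contain $y_n$, and let $\Phi^{n,+}$ be the intersection of those that do. Then $y_n\notin\Phi^{n,-}$, and every member of the chain is contained in $\Phi^{n,-}$ or contains $\Phi^{n,+}$. By maximality, both of these belong to the chain and no stable sequence lies strictly between them. Therefore
\begin{equation}\label{eq:gap}
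\Phi^{n,+}=\Phi^{n,-}+\langle y_n\rangle.
\end{equation}
Choose $\lambda_n\in(DM_n)_{a_n^{-1}}$ that vanishes on $\Phi^{n,-}_n$ but not on $y_n$. This is possible because $\Phi_n^{n,-}$ is graded.

Let $m\neq n$. If $y_m\in\Phi^{n,-}$, then every map $M_m\to M_n$ sends $y_m$ into $\Phi^{n,-}_n$, and so $y_m\otimes\lambda_n=0$ by \eqref{eq:tensor}. Likewise $y_n\in\Phi^{m,-}$ implies $y_n\otimes\lambda_m=0$. If neither membership holds, then $\Phi^{m,-}=\Phi^{n,-}$, and hence $\Phi^{m,+}=\Phi^{n,+}$. By \eqref{eq:gap} there are then maps $f:M_n\to M_m$ and $f':M_m\to M_n$ with
\[
(1-f'f)(y_n)\in\Phi^{n,-}_n.
\]
The modules $qM_m$ and $qM_n$ are non-isomorphic indecomposables, so $1-f'f$ is invertible. Stability gives $y_n\in\Phi^{n,-}$, a contradiction.
\end{proof}

One sequence of elements cannot obstruct a grading, since each $M_n$ may be shifted so as to put $y_n$ in degree $1$. We need two sequences, far apart from each other, that are ordered in the same direction. To find them we start with three.

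\begin{therm}\label{thm:converse}
Suppose that $\Lambda$ does not satisfy {\rm(F3)}. Then there are indecomposables $M_1,M_2,\dots$ in $\gr\Lambda$ for which at least one of the following holds.
\begin{enumerate}
\item No pure-injective right module having every $qM_n$ as a direct summand is gradable.
\item No pure-injective left module having every $qDM_n$ as a direct summand is gradable.
\end{enumerate}
\end{therm}

\begin{proof}
We choose indecomposables $M_n$ of increasing lengths, and degrees $a_n^1,a_n^2,a_n^3\in\supp M_n$, such that for each $i<j$ the elements
\[
d_n^{ij}=(a_n^i)^{-1}a_n^j\qquad(n\geq1)
\]
are pairwise distinct. To do so, let $F$ be the finite set consisting of $1$ and the elements $d_m^{ij}$ with $m<n$. Take $M_n$ longer than its predecessors and with $|\supp M_n|>2|F|$. Then pick $a_n^1$ arbitrarily, $a_n^2\notin a_n^1F$, and $a_n^3\notin a_n^1F\cup a_n^2F$.

Choose nonzero elements $y_n^i\in M_n$ of degree $a_n^i$. For each $i$, let $\lambda_n^i$ be the functionals given by Lemma~\ref{lem:order}. By Ramsey's theorem, after passing to a subsequence, each $i\in\{1,2,3\}$ satisfies one of the conditions
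\[
\text{(a)}\quad y_m^i\otimes\lambda_n^i=0\ \text{ for all } m>n,
\qquad\qquad
\text{(b)}\quad y_n^i\otimes\lambda_m^i=0\ \text{ for all } m>n.
\]
Two indices $i<j$ satisfy the same condition.

Suppose that this condition is (a). Assume that $P$ is graded, that $qP$ is pure-injective, and that there are split monomorphisms $\iota_n:qM_n\to qP$, with retractions $\rho_n$. Write $\iota_n$ as a finite sum of homogeneous maps. Since $\End_\Lambda(qM_n)$ is local, one of these maps, say $u_n$ of degree $g_n$, is such that $\rho_nu_n$ is invertible. Thus $u_n$ is a split monomorphism. Applying Lemma~\ref{lem:compact} twice shows that both $\{g_na_n^i\mid n\geq1\}$ and $\{g_na_n^j\mid n\geq1\}$ are finite. But
\[
(g_na_n^i)^{-1}(g_na_n^j)=d_n^{ij}
\]
takes infinitely many values. This contradiction proves (1).

If the common condition is (b), use the left-hand version of Lemma~\ref{lem:compact} for the modules $DM_n$, with the roles of $y_n$ and $\lambda_n$ exchanged. The images of $\lambda_n^i$ and $\lambda_n^j$ under a homogeneous map of degree $g_n$ have degrees $(a_n^i)^{-1}g_n$ and $(a_n^j)^{-1}g_n$. The first of these times the inverse of the second is again $d_n^{ij}$, and the same contradiction proves (2).
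\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The final assertion is Theorem~\ref{thm:F5}. Since (F3) is left-right symmetric for $\Lambda$, it also gives (1)~$\Rightarrow$~(2). Finitely generated modules over an artin algebra are pure-injective, and so are their products. This gives (2)~$\Rightarrow$~(3). If (1) fails, Theorem~\ref{thm:converse} shows that $\prod_n qM_n$ or $\prod_n qDM_n$ is not gradable, so (3) fails.
\end{proof}

\section{An ungradable module of countable dimension}

Let $k$ be any field. Consider the quiver with vertices $1,2,3$ and arrows
\[
x,y:1\to2,\qquad w:2\to3,\qquad\varepsilon:3\to3.
\]
We compose paths from left to right, and let $\Lambda$ be the path algebra modulo the relations $xw=0$ and $\varepsilon^2=0$. It is a gentle algebra, with a basis consisting of the three trivial paths together with
\[
x,\quad y,\quad w,\quad\varepsilon,\quad yw,\quad w\varepsilon,\quad yw\varepsilon.
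\]
Grade $\Lambda$ by $\mathbb{Z}$, written additively, giving $\varepsilon$ degree $1$ and the other arrows degree $0$.

\begin{proof}[Proof of Theorem~\ref{thm:example}]
The f.g.\ indecomposable $\Lambda$-modules are the string and band modules \cite{BR}. In a string, whatever follows a letter $\varepsilon^{\pm1}$ is an initial segment of
\[
w^{-1}\,y^{-1}\,x\,y^{-1}\,x\,y^{-1}\cdots,
\]
because at each step the relations leave only one possible letter. So a string contains at most one letter $\varepsilon^{\pm1}$, and a band contains none. Every string or band module therefore has a grading with at most two nonzero components. By Lemma~\ref{lem:local}(1) and (3), every f.g.\ indecomposable graded module is a shift of one of these.

For the ungradable module we borrow the classical construction of an indecomposable torsion-free group of rank two (see \cite{Fu}). Choose distinct monic irreducible polynomials $f,g,h\in k[t]$, all different from $t$. Let $v_1,v_2$ be the standard basis of $k(t)^2$, and set
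\[
V=k[t,f^{-1}]v_1+k[t,g^{-1}]v_2+k[t]\,h^{-1}(v_1+v_2).
\]
The localization of $V$ at $(t)$ is free of rank two, so $\dim_kV/tV=2$. Comparing poles at $h$ gives
\[
V\cap k(t)v_1=k[t,f^{-1}]v_1,\qquad V\cap k(t)v_2=k[t,g^{-1}]v_2.
\]
These submodules are $\bigcap_nf^nV$ and $\bigcap_ng^nV$ respectively, so every endomorphism of $V$ preserves them. A nontrivial idempotent would thus be a coordinate projection. This is impossible, since $h^{-1}(v_1+v_2)\in V$ while $h^{-1}v_1\notin V$. Hence $V$ is an indecomposable $k[t]$-module.

Define a representation $N$ by placing $V$ at the vertices $1$ and $2$, and $V/tV$ at the vertex $3$. Let $x$ act as multiplication by $t$, let $y$ act as the identity, let $w$ be the projection, and let $\varepsilon$ be any nonzero operator on $V/tV$ with square zero. The relations hold, and $N$ has countable dimension.

Suppose that $N$ has a grading. The arrow $y$ identifies the gradings at the vertices $1$ and $2$. As $x$ has degree $0$, their components are $k[t]$-submodules of $V$, so $V$ lies in a single degree. Since $w$ is onto and has degree $0$, all of $N$ lies in this degree. Then $\varepsilon$, which has degree $1$, must act as zero. This is a contradiction.
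\end{proof}

\section{Some open questions}

The proof of Theorem~\ref{thm:converse} gives no control over the side on which the ungradable module appears.

\begin{question}
For a graded artin algebra, does {\rm(F5)} alone imply {\rm(F3)}?
\end{question}

For artin algebras (F5) implies (F4), and (F4) is left-right symmetric by duality. In view of Theorem~\ref{thm:main}, Question 7.6 of \cite{D} is therefore equivalent, for these algebras, to the following.

\begin{question}
If every f.g.\ module over a graded artin algebra is gradable, must every pure-injective module be gradable?
\end{question}

Finally, Theorem~\ref{thm:example} shows that a bound on the supports of f.g.\ indecomposables does not control arbitrary modules.

\begin{question}
Which condition on the f.g.\ graded modules over a graded artin algebra is equivalent to {\rm(F6)}?
\end{question}

\end{document}
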